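\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\ep{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\ii{\mathrm{i}}
\def\one{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Limit theorems for the zeros of the two-parameter random walk\\
and the questions of Khoshnevisan and R\'ev\'esz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer the six questions of Khoshnevisan and R\'ev\'esz on the zeros of the
two-parameter simple random walk. We prove a second order limit theorem for its
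additive functionals, in which the limit is a mixed Gaussian variable plus two
independent boundary terms. We also give an exact integral test for zero-free
squares, find the almost sure maximal growth of the number of anti-diagonal
zeros, and show that the anti-diagonal local times of the Brownian sheet never
vanish.
\end{abstract}

\section{Introduction}

Let $\{X_{a,b};\,a,b\ge1\}$ be independent uniform random signs, and consider
the two-parameter simple random walk
\[
S(i,j):=\sum_{a\le i}\sum_{b\le j}X_{a,b},\qquad i,j\ge1 .
\]
Denote by $\gamma_N$ and $\gamma'_N$ the numbers of points of $[1,N]^2$ at which
$S=0$ and $S=1$. Khoshnevisan, R\'ev\'esz and Shi \cite{KRS05} showed that this
square contains $N^{3/2+o(1)}$ vertical zero crossings, and Khoshnevisan and
R\'ev\'esz \cite{KR} showed that
\begin{equation}\label{eq:KR}
\gamma_N=N^{1+o(1)}\quad\text{a.s.}
\end{equation}
Section 4 of \cite{KR} lists six questions on the distribution of the zeros. To
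our knowledge they have remained open. The purpose of this paper is to answer
all of them.

Question 5 asks for the behaviour of $\gamma_N-\gamma_N'$. With one parameter,
such differences are described by Dobrushin's theorem \cite{Dob}: the limit is
Gaussian, with variance proportional to a Brownian local time. To state the
two-parameter result, let $W$ be a Brownian sheet, $L$ its local time at $0$ on
$[0,1]^2$, and $\ell_i$ the local time at $0$ of $\{W(i,t);\,t\in[0,1]\}$. Local
times are always occupation densities for Lebesgue measure on the parameter set.
For $f:\Z\to\R$ with finite support, put
\[
f_e:=\sum_{x\text{ even}}f(x),\quad f_o:=\sum_{x\text{ odd}}f(x),\quad
\av f:=\frac{3f_e+f_o}{2},\quad \Gamma_f(N):=\sum_{i,j\le N}f(S(i,j)).
\]

\begin{theorem}\label{thm:main}
The series $\Xi:=2\sum_{i\ge1}(-1)^i\ell_i$ converges in $L^2$. If $f$ and $g$
have finite support and $\av f=0$, then, as $N\to\infty$,
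\[
\Big(\frac{\Gamma_g(N)}{N},\frac{\Gamma_f(N)}{\sqrt N}\Big)\longrightarrow
\Big(\av gL,\ \sqrt{\av{f^2}L}\,Z+f_e(\Xi_1+\Xi_2)\Big)\quad\text{in law},
\]
where $Z$ is standard normal, $\Xi_1,\Xi_2$ have the law of $\Xi$, and
$L,Z,\Xi_1,\Xi_2$ are independent. In particular,
\[
\Big(\frac{\gamma_N-\gamma_N'}{N},\frac{\gamma_N-3\gamma_N'}{\sqrt N}\Big)
\longrightarrow\big(L,\ \sqrt{6L}\,Z+\Xi_1+\Xi_2\big)\quad\text{in law}.
\]
Moreover, $\gamma_N/\gamma_N'\to3$ a.s.
\end{theorem}

The terms $\Xi_1$ and $\Xi_2$ have no one-parameter counterpart. They come from
the first few columns and rows, which hold a vanishing proportion of the zeros
but fluctuate as much as the rest of the square.

The proof writes $\Gamma_f(N)$ as an integral over $\theta$ of weighted sums of
$e^{\ii\theta S(i,j)}$. These are lattice versions of the Kac--Stroock fields
studied by Bardina and Jolis \cite{BJ} for the Poisson sheet, and by Bardina,
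M\'arquez and Quer-Sardanyons \cite{BMQ} for L\'evy sheets. As in those papers,
second moments are computed by ordering the coordinates and factorizing over
rectangular increments. Here we must also exploit the oscillation of the weights
and the decorrelation between different angles. The limit is then identified by
martingale compensation, as is usual for one parameter (see, e.g.,
\cite{Jacod}). Our martingale reveals only a thin strip of signs, so that its
limiting variance is known from the start.

Question 4 asks for which sequences $\ep_N\to0$ in $(0,1)$ the square
$[\ep_NN,N]^2$ contains a zero for all large $N$. Let
$U(x,y):=e^{-(x+y)/2}W(e^x,e^y)$ be the Ornstein--Uhlenbeck sheet, and set
\[
p(T):=\P\big(U>0\text{ on }[0,T]^2\big),\qquad
\tau(u):=\inf_{N\ge1}\Big\{\log\frac1{\ep_N}+\frac{|u-\log N|}2\Big\}.
\]

\begin{theorem}\label{thm:test}
Let $\ep_N\in(0,1)$ be any sequence tending to $0$. The probability that $S$ has
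a zero in $[\ep_NN,N]^2$ for all large $N$ equals $1$ if
$\int_0^\infty\tau(u)p(\tau(u))\,du<\infty$, and equals $0$ otherwise.
\end{theorem}

No monotonicity is assumed. The limit
$\kappa:=-\lim T^{-2}\log p(T)\in(0,\infty)$ is known to exist (see \cite{Mol},
and \cite{CKS,LS} for earlier bounds); we do not compute its value. For
$\ep_N=\exp(-\sqrt{a\log\log N})$, the probability in Theorem \ref{thm:test} is
therefore $1$ if $a>1/\kappa$ and $0$ if $a<1/\kappa$.

Questions 2 and 3 concern the anti-diagonal quantities
\[
D_N:=\sum_{i=1}^{N-1}\one_{\{S(i,N-i)=0\}},\qquad
\mathcal D_t:=\lim_{\ep\downarrow0}\frac1{2\ep}\int_0^t
\one_{\{|W(s,t-s)|\le\ep\}}\,ds .
\]
The bound $D_N\le(\log N)^{1+o(1)}$ is announced in \cite{KR}, where it is asked
whether $\limsup\log D_N/\log\log N$ is positive and finite, and whether
$\mathcal D$ exists, is continuous, and has zeros.

\begin{theorem}\label{thm:anti}
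The following statements hold almost surely.
\begin{itemize}
\item[(a)] $\displaystyle\limsup_{N\to\infty}\frac{D_N\log\log N}{\log N}=1$.
\item[(b)] $\mathcal D_t$ exists for every $t>0$, is continuous in $t$, and is
strictly positive for every $t>0$.
\end{itemize}
\end{theorem}

The two remaining questions are simpler. A point $(i,j)$ is \emph{even} if $ij$
is even. Question 1 asks for the size of the largest square in $[0,N]^2$ all of
whose even points are zeros. Question 6 asks whether $d(\ep,N)\to\infty$, where
$d(\ep,N)$ counts the zeros $(i,j)$ with $1<i<N$ and $\ep i<j<i/\ep$ that have
another zero within $\ell^1$-distance $100$.

\begin{theorem}\label{thm:local}
(a) Almost surely, the size of the largest square in Question 1 is eventually
constant. Its final value is an unbounded random variable.

(b) Almost surely, $\limsup_N d(\ep,N)/\sqrt N>0$ for every $\ep\in(0,1)$. In
particular, $d(\ep,N)\to\infty$.
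\end{theorem}

Section \ref{sec:prel} collects standard tools. Theorem \ref{thm:main} is proved
in Sections \ref{sec:tight} and \ref{sec:iden}. Theorems \ref{thm:test},
\ref{thm:anti} and \ref{thm:local} are proved in Sections \ref{sec:test},
\ref{sec:anti} and \ref{sec:local}, each of which relies only on Section
\ref{sec:prel}.

\section{Preliminaries}\label{sec:prel}

The letters $c,C$ denote positive constants, which may depend on the functions
$f,g$. Intervals of arguments of $S$ are intervals of integers, and $S=0$ on the
axes. The \emph{column} $i$ is the set of points with first coordinate $i$. We
write $\cC_i$ and $\cR_j$ for the $\sigma$-fields generated by the signs in the
first $i$ columns and in the first $j$ rows.

Let $P_k(x)$ be the probability that $k$ independent signs add up to $x$. Put
$\varphi_k(x):=(2\pi k)^{-1/2}e^{-x^2/2k}$ and $\chi(x):=(1+x^2)^{-1}$. We use
the classical estimates
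\begin{equation}\label{eq:llt}
P_k(x)\le\frac1{\sqrt k},\qquad
P_k(x)\le\frac C{\sqrt k}\,\chi\Big(\frac x{\sqrt k}\Big),\qquad
|P_k(x)-2\varphi_k(x)|\le\frac Ck\ \text{ if }x\equiv k\ (\mathrm{mod}\ 2).
\end{equation}
The next lemma is the moment bound of Kac and Khas'minskii.

\begin{lemma}\label{lem:kac}
Let $\zeta_1,\dots,\zeta_n\ge0$ be adapted to $(\F_i)$, with sum $Y$. Assume that
$\E[\sum_{i>a}\zeta_i|\F_a]\le\beta$ for all $a\ge0$. Then, for $k\ge1$ and
$0\le t\le1/(2\beta)$,
\[
\E\Big[\sum_{i_1<\dots<i_k}\zeta_{i_1}\cdots\zeta_{i_k}\Big|\F_0\Big]
\le\beta^{k-1}\E[Y|\F_0],\qquad
\E\Big[\prod_i(1+t\zeta_i)\Big|\F_0\Big]\le1+2t\,\E[Y|\F_0].
\]
If in addition all $\zeta_i\le\beta$, then $\E e^{Y/(4\beta)}\le2$.
\end{lemma}

\begin{proof}
For the first bound, sum successively over $i_k,\dots,i_2$, conditioning each
time at the preceding index. The second follows by expanding the product. For
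the third, take $t=1/(2\beta)$ and use $1+x\ge e^{x/2}$ on $[0,\frac12]$.
\end{proof}

With the filtration $(\cR_j)$ and \eqref{eq:llt}, this gives, for every $q\ge1$,
\begin{equation}\label{eq:col}
\Big\|\sum_{j\le N}|f(S(i,j))|\Big\|_q\le C_q\big(1+\sqrt{N/i}\big).
\end{equation}

We always assume that $S$ and $W$ are coupled so that
\begin{equation}\label{eq:coupling}
\max_{i,j\le N}|S(i,j)-W(i,j)|=O(N^{4/5})\quad\text{a.s.}
\end{equation}
To achieve this, embed the signs of column $a$ in the Brownian motion
$W(a,\cdot)-W(a-1,\cdot)$ by Skorokhod's method. The errors at time $j$ are
centered, independent over $a$, and bounded by $C_qj^{1/4}$ in $L^q$. The
Marcinkiewicz--Zygmund inequality gives $\|S(i,j)-W(i,j)\|_q\le C_qN^{3/4}$ for
all $q$, and \eqref{eq:coupling} follows from the Borel--Cantelli lemma.

Let $\psi_M(x):=\frac1{2\pi}\int_{-M}^Me^{\ii vx}dv$ and $\delta\in(0,1)$. By the
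Fourier representation of local times \cite{GH}, as $M\to\infty$ the integrals
$\int_{[\delta,1]^2}\psi_M(W)$ and $\int_\delta^1\psi_M(W(i,t))dt$ converge in
$L^2$ to the local times $L_\delta$ and $\ell_{i,\delta}$ on these parameter
sets. The latter increase to $L$ and $\ell_i$ as $\delta\downarrow0$.

McLeish's theorem \cite{McL} states that a martingale difference array with
$\E\max_k\Delta_{N,k}^2\to0$ and $\sum_k\Delta_{N,k}^2\to v$ in probability has
sums converging in law to $N(0,v)$. Applying it to conditional laws gives the
following version. Suppose that $\E\max_k\Delta_{N,k}^2\to0$ and
$\sum_k\Delta_{N,k}^2-V_N\to0$ in probability, where $(V_N)$ is tight and $V_N\ge0$ is
measurable for the initial $\sigma$-field $\F_{N,0}$. Then
\begin{equation}\label{eq:mcl}
\E\big[e^{\ii t\sum_k\Delta_{N,k}}\big|\F_{N,0}\big]-e^{-t^2V_N/2}\to0
\quad\text{in probability.}
\end{equation}

Finally, suppose that each event $E_n$ depends only on the values of $S$ on
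$[a_n,\infty)^2$, where $a_n\to\infty$. Then $\limsup E_n$ is invariant under
finite permutations of the signs, so it has probability $0$ or $1$ by the
Hewitt--Savage theorem. We call this \emph{the zero-one law}.

\section{Tightness}\label{sec:tight}

For a rectangle $R=I\times J$, write $\Gamma_f(R):=\sum_{z\in R}f(S(z))$. The
following estimate shows that $\Gamma_f(N)/\sqrt N$ is tight. It will also allow
us to separate the boundary from the bulk.

\begin{proposition}\label{prop:tight}
Assume that $\av f=0$. If $I\subset[m,m']$ and $J\subset[n,n']$, with $m,n\ge1$,
then
\[
\|\Gamma_f(I\times J)\|_2\le
C\big((m'n')^{1/4}+\sqrt{n'}\,m^{-1/4}+\sqrt{m'}\,n^{-1/4}\big).
\]
\end{proposition}

In the next two lemmas, $R=I\times J$ with $I\subset[m,\alpha m]$ and
$J\subset[n,\alpha n]$, and constants may depend on $\alpha$. The angle $\theta$
always ranges over $(-\pi/2,\pi/2)$.

\begin{lemma}\label{lem:ks}
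Let $\cK_w(\theta):=\sum_{z\in R}w(z)e^{\ii\theta S(z)}$, where $|w|\le1$. Then
\begin{equation}\label{eq:ks1}
\E|\cK_w(\theta)|^2\le C|I||J|\min\Big(|I|,1+\frac1{n\theta^2}\Big)
\min\Big(|J|,1+\frac1{m\theta^2}\Big).
\end{equation}
If $w$ has the form $w(i,j)=(-1)^iv(j)$, then
\begin{equation}\label{eq:ks2}
\E|\cK_w(\theta)|^2\le C\big(mn+n\min(n,\theta^{-2})\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda:=-\log\cos\theta\ge\theta^2/2$. For $z=(i,j)$ and $z'=(i',j')$,
independence gives
\[
\E e^{\ii\theta(S(z)-S(z'))}=e^{-\lambda d(z,z')},\qquad
d(z,z'):=ij+i'j'-2(i\wedge i')(j\wedge j').
\]
Since $d(z,z')\ge n|i-i'|+m|j-j'|$, summing geometric series yields
\eqref{eq:ks1}.

For \eqref{eq:ks2}, fix $j\le j'$ and set $h:=j'-j$, $x:=e^{-\lambda j}$,
$y:=e^{-\lambda j'}$ and $b:=\max I$. If $k=i\wedge i'$ and $r=|i-i'|$, then
$d(z,z')$ equals $kh+rj$ when $i\ge i'$, and $kh+rj'$ when $i\le i'$. Hence
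\begin{align*}
\sum_{i,i'\in I}(-1)^{i+i'}e^{-\lambda d(z,z')}
&=\sum_{k\in I}e^{-\lambda kh}\Big(1+\sum_{r=1}^{b-k}\big((-x)^r+(-y)^r\big)\Big)\\
&=\sum_{k\in I}e^{-\lambda kh}\Big(\frac{1-xy}{(1+x)(1+y)}
+\frac{x(-x)^{b-k}}{1+x}+\frac{y(-y)^{b-k}}{1+y}\Big).
\end{align*}
The first fraction is at most $C\min(1,\lambda n)$. Each of the other two gives
an alternating geometric sum in $k$, which is bounded by its largest term in
absolute value. The whole expression is thus at most
$Ce^{-\lambda mh}(1+m\min(1,\lambda n))$ in absolute value. Summing over $j,j'$,
we get
\[
\E|\cK_w(\theta)|^2\le Cn\min\Big(n,1+\frac1{\lambda m}\Big)
\big(1+m\min(1,\lambda n)\big)\le C\big(mn+n\min(n,\lambda^{-1})\big).\qedhere
\]
\end{proof}

For $z=(i,j)$, define
\[
\hat f_z(\theta):=\sum_{x\equiv ij\ (\mathrm{mod}\ 2)}f(x)e^{-\ii\theta x},
\qquad\Phi_R(\theta):=\sum_{z\in R}\hat f_z(\theta)e^{\ii\theta S(z)}.
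\]
Since $S(z)\equiv ij\pmod2$, Fourier inversion gives
\begin{equation}\label{eq:inv}
\Gamma_f(R)=\frac1\pi\int\Phi_R(\theta)\,d\theta .
\end{equation}

\begin{lemma}\label{lem:pl}
For every bounded measurable deterministic function $h$,
\[
\E\Big|\int h(\theta)\Phi_R(\theta)\,d\theta\Big|^2\le
\frac\pi{\sqrt{mn}}\int|h(\theta)|^2\,\E|\Phi_R(\theta)|^2\,d\theta .
\]
\end{lemma}

\begin{proof}
We have $\Phi_R(\theta)=e^{\ii\theta S(m,n)}\tilde\Phi(\theta)$, with $\tilde\Phi$
independent of $S(m,n)$. By \eqref{eq:llt}, the left-hand side is at most
$(mn)^{-1/2}\,\E\sum_{x\equiv mn}|\int e^{\ii\theta x}h\tilde\Phi\,d\theta|^2$.
Now apply Parseval's identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
The condition $\av f=0$ means that $f_o=-3f_e$, so that
\begin{equation}\label{eq:weights}
\hat f_{(i,j)}(0)=f_e\big((-1)^i+(-1)^j-(-1)^{i+j}\big).
\end{equation}
Each of these three weights is covered by \eqref{eq:ks2} or by its transpose.
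The remainder $\hat f_z(\theta)-\hat f_z(0)$ is $O(|\theta|)$. By \eqref{eq:ks1},
its contribution to $\Phi_R(\theta)$ has second moment at most
\[
Cmn\Big(\theta^2+\frac1n\Big)\min\Big(n,1+\frac1{m\theta^2}\Big)\le Cmn .
\]
For $R$ as in the two lemmas, we conclude that
\begin{equation}\label{eq:Phi}
\E|\Phi_R(\theta)|^2\le C\big(mn+n\min(n,\theta^{-2})+m\min(m,\theta^{-2})\big).
\end{equation}
Lemma \ref{lem:pl} then gives
$\E\Gamma_f(R)^2\le C(\sqrt{mn}+n/\sqrt m+m/\sqrt n)$. For a general rectangle,
split $I$ and $J$ dyadically, use this bound with $\alpha=2$, and add up the
$L^2$ norms.
\end{proof}

\section{Limit identification}\label{sec:iden}

By \eqref{eq:col}, passing from $N$ to $N+1$ changes $\Gamma_f(N)$ by $O(1)$ in
$L^2$, so we may take $N$ even. Fix $\delta\in(0,1)$, on which constants may
depend until the final proof of this section. For large $N$, put
\[
n:=2\lfloor\delta N/2\rfloor,\qquad R:=(n,N]^2,\qquad\nu:=\lfloor\sqrt N\rfloor .
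\]
Let $L^N_\delta$ be the local time at $0$ on $[\delta,1]^2$ of the Brownian sheet
$W_N(s,t):=W(Ns,Nt)/N$.

Let $S^*$ be the walk obtained by replacing all the signs $X_{a,b}$ with
$\min(a,b)\le2\nu$ by independent copies, and denote its additive functionals by
$\Gamma^*$. Consider the strip $\Sigma:=(n,N]\times(\nu,2\nu]$. For
$n\le i\le N$, let $\G_i$ be generated by the new copies, the signs outside
$\Sigma$, and the signs of $\Sigma$ in the columns up to $i$. Note that $S^*$ is
$\G_n$-measurable. Throughout the section, $\av f=0$. Theorem \ref{thm:main} will
follow from the next two propositions.

\begin{proposition}\label{prop:first}
(a) For every finitely supported $g$, both $\Gamma_g(R)/N-\av gL^N_\delta$ and
$\Gamma^*_g(R)/N-\av gL^N_\delta$ tend to $0$ in probability.

(b) For fixed $K$, the vectors
$\big(N^{-1/2}\Gamma_f(\{i\}\times[1,N])\big)_{i\le K}$ and
$\big(N^{-1/2}\Gamma_f([1,N]\times\{i\})\big)_{i\le K}$ converge jointly in law
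to two independent copies of $\big(2f_e(-1)^i\ell_i\big)_{i\le K}$.
\end{proposition}

\begin{proposition}\label{prop:bulk}
Let $V_N:=\Gamma^*_{f^2}(R)/N$. For every $t\in\R$,
\[
\E\big[e^{\ii t\Gamma_f(R)/\sqrt N}\big|\G_n\big]-e^{-t^2V_N/2}\to0
\quad\text{in probability.}
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:first}]
(a) Split the integral \eqref{eq:inv}, written for $g$, at $|\theta|=M/N$. By
Lemma \ref{lem:pl} and \eqref{eq:ks1}, the outer part has second moment at most
\[
CN\int_{|\theta|>M/N}\Big(1+\frac1{N\theta^2}\Big)^2d\theta\le C(N+N^2M^{-3}).
\]
The inner part, divided by $N$, equals
\[
\frac1{\pi N^2}\int_{-M}^M\sum_{z\in R}\hat g_z(v/N)e^{\ii vS(z)/N}\,dv .
\]
The average of $\hat g_z(0)$ over a $2\times2$ block is $\av g/2$. By
\eqref{eq:coupling} and the continuity of the sheet, the last expression
therefore differs from $\av g\int_{[\delta,1]^2}\psi_M(W_N)$ by a term tending to
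$0$ in probability. Let $N\to\infty$ and then $M\to\infty$. The same proof works
for $S^*$, which has the law of $S$ and satisfies $\max_R|S^*-S|/N\to0$ in
probability by Hoeffding's inequality.

(b) The points of column $i$ with $j\le n$ contribute at most $C\sqrt{\delta N}$
in $L^1$, with $C$ independent of $\delta$. For $\{i\}\times(n,N]$, split
\eqref{eq:inv} at $|\theta|=M/\sqrt N$. The outer part has second moment at most
\[
C\sqrt N\int_{|\theta|>M/\sqrt N}(1+\theta^{-2})\,d\theta\le C(\sqrt N+N/M).
\]
By \eqref{eq:weights}, the average of $\hat f_{(i,j)}(0)$ over two consecutive
values of $j$ is $(-1)^if_e$. So the inner part, divided by $\sqrt N$, is
\[
2f_e(-1)^i\int_\delta^1\psi_M\big(S(i,\lfloor Nt\rfloor)/\sqrt N\big)\,dt+o(1)
\]
in probability. Rows are treated in the same way. By Donsker's theorem, the first
$K$ rescaled columns and the first $K$ rescaled rows converge to two copies of
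$(W(i,\cdot))_{i\le K}$. These copies are independent because only $K^2$ signs
are shared. Let $N\to\infty$, $M\to\infty$ and $\delta\to0$, in this order.
\end{proof}

Proposition \ref{prop:bulk} requires two lemmas. For $n<i\le N$, define
\[
G_i:=\Gamma_f(\{i\}\times(n,N]),\qquad\bar G_i:=\E[G_i|\G_{i-1}].
\]
The variable $G_i$ is $\G_i$-measurable. Below, $k$ and $l$ range over
$(n/2,N/2]$.

\begin{lemma}\label{lem:comp}
We have $\E\big(\sum_i\bar G_i\big)^2\le CN^{3/4}$ and
$\E(\bar G_{2k-1}+\bar G_{2k})^2\le CN^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\xi_i$ be the sum of the $\nu$ signs in column $i$ of $\Sigma$. For
$(i,j)\in R$, the variable $\bar S(i,j):=S(i,j)-\xi_i$ is $\G_{i-1}$-measurable.
Define $\bar\Phi$ as $\Phi$, with $\bar S$ in place of $S$. For an interval
$I\subset(n,N]$, formula \eqref{eq:inv} gives
\[
\sum_{i\in I}\bar G_i=\frac1\pi\int(\cos\theta)^\nu\,
\bar\Phi_{I\times(n,N]}(\theta)\,d\theta .
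\]
The difference $\bar S(z)-\bar S(z')$ is still a sum of $d(z,z')$ independent
signs, so $\E|\bar\Phi|^2=\E|\Phi|^2$. The field $\bar S-S(n,n)$ on $R$ is
independent of $S(n,n)$, so Lemma \ref{lem:pl} also holds for $\bar\Phi$. Thus
\begin{equation}\label{eq:comp}
\E\Big(\sum_{i\in I}\bar G_i\Big)^2\le\frac CN\int e^{-\nu\theta^2}\,
\E|\Phi_{I\times(n,N]}(\theta)|^2\,d\theta .
\end{equation}
For $I=(n,N]$, the expectation on the right is at most $CN^2$ by \eqref{eq:Phi}.
This proves the first bound.

For $I=\{2k-1,2k\}$, that expectation is at most $C(N+\theta^{-2})$ by
\eqref{eq:ks1}. It is also at most $CN^3\theta^2$. Indeed, the weights
\eqref{eq:weights} add up to zero on each $2\times2$ block, so each of the $O(N)$
blocks contributes $O(|\theta|\sqrt N)$ in $L^2$. We use the first estimate for
$|\theta|>N^{-3/4}$ and the second one elsewhere. Then \eqref{eq:comp} is at most
$C(\nu^{-1/2}+N^{-1/4})$.
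\end{proof}

\begin{lemma}\label{lem:qv}
We have $\E\big|\sum_k(G_{2k-1}+G_{2k})^2-\Gamma_{f^2}(R)\big|=o(N)$.
\end{lemma}

\begin{proof}
{\it Step 1.} Put $u_k(j):=f(S(2k-1,j))+f(S(2k,j))$ and
\[
H_k:=\sum_{n<j<j'\le N}u_k(j)u_k(j'),\qquad Y_k:=\sum_{n<j\le N}|u_k(j)|.
\]
By \eqref{eq:col}, every moment of $Y_k$ is bounded uniformly in $k$ and $N$. We
have $(G_{2k-1}+G_{2k})^2=\sum_ju_k(j)^2+2H_k$. By \eqref{eq:llt},
$\E|f(S(2k-1,j))f(S(2k,j))|\le CN^{-3/2}$, so $\sum_{k,j}u_k(j)^2$ differs from
$\Gamma_{f^2}(R)$ by $O(\sqrt N)$ in $L^1$. Since $\E H_k^2\le C$, it remains to
prove that
\begin{equation}\label{eq:HH}
|\E H_kH_l|\le CN^{-1/2}\log N,\qquad k\ne l .
\end{equation}

{\it Step 2.} Let $n<j<j+r\le N$, $x:=S(2k-1,j)$ and $x':=S(2k,j)$. We use
\eqref{eq:llt}, \eqref{eq:weights}, and the bounds
$|\partial_x\varphi_v|\le C/v$ and $|\partial_v\varphi_v|\le Cv^{-3/2}$. They give
\begin{align*}
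\E[u_k(j+r)|\cR_j]&=\sum_af(a)\big(P_{(2k-1)r}(a-x)+P_{2kr}(a-x')\big)\\
&=4f_e(-1)^{j+r}\varphi_{2kr}(x)+O\Big(\frac{1+|x-x'|}{Nr}\Big).
\end{align*}
The sequence $r\mapsto\varphi_{2kr}(x)$ is unimodal and bounded by $CN^{-1/2}$,
so its alternating sums are $O(N^{-1/2})$. Therefore
\begin{equation}\label{eq:tail}
\Big|\E\Big[\sum_{j<j'\le N}u_k(j')\Big|\cR_j\Big]\Big|\le\eta_k:=
\frac C{\sqrt N}+\frac{C\log N}N\max_{h\le N}|S(2k,h)-S(2k-1,h)|.
\end{equation}
Doob's inequality gives $\|\eta_k\|_2\le CN^{-1/2}\log N$.

{\it Step 3.} Expand $H_kH_l$ as the sum of $u_k(j)u_k(j')u_l(h)u_l(h')$ over
$j<j'$ and $h<h'$. For the terms with $j'>h'$, condition on $\cR_{\max(j,h')}$
and sum over $j'$. By \eqref{eq:tail}, their total expectation has absolute value
at most $\E[Y_kY_l^2\eta_k]\le CN^{-1/2}\log N$. The terms with $h'>j'$ are
symmetric.

Finally, for two columns $i<i'$, the increments of $S(i,\cdot)$ and of
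$S(i',\cdot)-S(i,\cdot)$ are independent. So \eqref{eq:llt} yields, for $k\neq l$,
\[
\E\big[|u_k(a+r)u_l(a+r)|\,\big|\cR_a\big]\le C(Nr)^{-1/2}r^{-1/2}.
\]
Taking $a=\max(j,h)$, we see that the terms with $j'=h'$ contribute at most
$CN^{-1/2}\log N\,\E[Y_kY_l]$. This proves \eqref{eq:HH}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bulk}]
The variables
$\Delta_k:=N^{-1/2}(G_{2k-1}+G_{2k}-\bar G_{2k-1}-\bar G_{2k})$ are martingale
differences for $(\G_{2k})$, and $\sum_k\E\Delta_k^4\le C/N$ by \eqref{eq:col}.
Lemma \ref{lem:comp} gives $\sum_k\Delta_k-\Gamma_f(R)/\sqrt N\to0$ in $L^2$.
Lemmas \ref{lem:comp} and \ref{lem:qv}, with the Cauchy--Schwarz inequality, give
$\sum_k\Delta_k^2-\Gamma_{f^2}(R)/N\to0$ in $L^1$. By Proposition
\ref{prop:first}(a), $\Gamma_{f^2}(R)/N-V_N\to0$ in probability and $(V_N)$ is
tight. We conclude by \eqref{eq:mcl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
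Let $f_0:=\one_{\{0\}}-3\cdot\one_{\{1\}}$, so that $\av{f_0}=0$ and
$\av{f_0^2}=6$. Apply Proposition \ref{prop:tight} to $f_0$ on
$(K,K']\times[1,N]$, divide by $\sqrt N$ and let $N\to\infty$. Proposition
\ref{prop:first}(b) and Fatou's lemma give
$\|\sum_{K<i\le K'}(-1)^i\ell_i\|_2\le CK^{-1/4}$. Hence the series defining
$\Xi$ converges in $L^2$.

Fix $K$, and let $B_N:=\Gamma_f([1,K]\times[1,N])+\Gamma_f([1,N]\times[1,K])$.
Apply Proposition \ref{prop:tight} to $(K,n]\times(K,N]$ and
$(n,N]\times(K,n]$, and use \eqref{eq:llt} for $g$. We get
\begin{equation}\label{eq:err}
\limsup_N\frac{\|\Gamma_f(N)-\Gamma_f(R)-B_N\|_2}{\sqrt N}
\le C(\delta^{1/4}+K^{-1/4}),\qquad
\frac{\|\Gamma_g(N)-\Gamma_g(R)\|_1}N\le C\sqrt\delta,
\end{equation}
where $C$ depends on neither $\delta$ nor $K$. For large $N$, the variable $B_N$
is $\G_n$-measurable and independent of $S^*$. So Propositions
\ref{prop:first}(a) and \ref{prop:bulk} give
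\[
\E\exp\Big(\ii s\frac{\Gamma_g(R)}N+\ii t\frac{\Gamma_f(R)+B_N}{\sqrt N}\Big)
=\E\exp\Big(\ii s\frac{\Gamma^*_g(R)}N-\frac{t^2V_N}2\Big)\,
\E e^{\ii tB_N/\sqrt N}+o(1).
\]
The first factor tends to
$\E\exp(\ii s\av gL_\delta-t^2\av{f^2}L_\delta/2)$, and the limit of the second
is given by Proposition \ref{prop:first}(b). By \eqref{eq:err}, letting
$\delta\to0$ and $K\to\infty$ proves the convergence in law. The particular case
is $g=\one_{\{0\}}-\one_{\{1\}}$, $f=f_0$.

For the last assertion, let $N_k:=k^4$. Proposition \ref{prop:tight} gives
$\|\Gamma_{f_0}(N_k)\|_2\le Ck^2$, and \eqref{eq:col} gives
$\|\Gamma_{|f_0|}(N_{k+1})-\Gamma_{|f_0|}(N_k)\|_2\le Ck^3$. By Chebyshev's
inequality and the Borel--Cantelli lemma, both variables are a.s.\ $O(k^{3.6})$.
Thus $\gamma_N-3\gamma'_N=O(N^{0.9})$ a.s., and \eqref{eq:KR} finishes the proof.
\end{proof}

\section{An integral test for zero-free squares}\label{sec:test}

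The field $U$ is stationary, with covariance $e^{-(|x-x'|+|y-y'|)/2}$. For a
compact set $B$, let $\cA(B):=\{U>0\text{ on }B\}$, and put
$p(s,t):=\P(\cA([0,s]\times[0,t]))$. We use three standard Gaussian inequalities.
First, Slepian's inequality gives
\begin{equation}\label{eq:slep}
\P(\cA(B\cup B'))\ge\P(\cA(B))\,\P(\cA(B')).
\end{equation}
Second, $x\mapsto U(x,\cdot)$ is a reversible Ornstein--Uhlenbeck process. If the
projections of $B$ and $B'$ on the first axis are intervals at distance at least
$r$, then the Markov property and Nelson's hypercontractivity theorem \cite{Nel}
give
\begin{equation}\label{eq:nel}
\P(\cA(B\cup B'))\le\big(\P(\cA(B))\,\P(\cA(B'))\big)^{1/(1+e^{-r/2})}.
\end{equation}
Third, on a square $B$ of side $T$ the constant function $1$ has Cameron--Martin
norm $1+T/4$. Comparing $U$ with $U\pm2\delta$ in total variation, we obtain
\begin{equation}\label{eq:cm}
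\P\big(|\min\nolimits_BU|\le\delta\big)\le C(1+T)\delta .
\end{equation}

An exact test needs more than the logarithmic asymptotics of $p$. The additional
information comes from reversibility.

\begin{lemma}\label{lem:p}
For all large $T$ and all $h\ge0$:
\begin{itemize}
\item[(a)] $p(T+h)\le e^{-cTh}p(T)$, and $p(T+h)\ge e^{-CTh}p(T)$ if $h\le T$;
\item[(b)] $\P\big(\cA([0,T]^2\cup[h,T+h]^2)\big)\le Cp(T)e^{-cT\min(h,1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first check that, for $s,t\ge0$,
\begin{equation}\label{eq:area}
e^{-C(1+s)(1+t)}\le p(s,t)\le e^{-cst}.
\end{equation}
The lower bound follows from \eqref{eq:slep}, since $p(T)>0$ for small $T$. For
the upper bound, consider the $M\ge st$ integer points $z$ of the rectangle. The
covariance matrix of the $U(z)$ has bounded operator norm. So
$\sum_z(|U(z)|-U(z))$ is a $C\sqrt M$-Lipschitz function of a standard Gaussian
vector, with mean $M\sqrt{2/\pi}$. By Gaussian concentration, it vanishes with
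probability at most $e^{-cM}$.

(a) Let $F_s:=\P(\cA([0,s]\times[0,t])\,|\,U(0,\cdot))$. By the Markov property
and reversibility,
\[
p(s+s',t)=\E[F_sF_{s'}]\le\sqrt{p(2s,t)\,p(2s',t)} .
\]
Hence the nonnegative monotone function $s\mapsto-\log p(s,t)$ is concave. For
$t\ge1$, \eqref{eq:area} forces its slopes on $[1,\infty)$ to lie between $ct$
and $Ct$. Apply this to each coordinate in turn.

(b) The square $[0,T+h]^2$ is covered by the two given squares and two squares of
side $h$. By \eqref{eq:slep}, (a) and \eqref{eq:area}, the probability is at most
\[
p(T+h)/p(h)^2\le p(T)e^{-cTh+C(1+h)^2}.
\]
This suffices when $h\le8\log T$. For larger $h$, apply \eqref{eq:nel} to
$[0,T]^2$ and $[T+h-1,T+h]\times[h,T+h]$, with $r=4\log T$. By \eqref{eq:area},
the probability is at most $Cp(T)p(1,T)\le Cp(T)e^{-cT}$.
\end{proof}

A sign change of $S$ usually jumps over $0$. The next lemma shows that a
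macroscopic sign change nevertheless forces an exact zero. Write $u_N:=\log N$.

\begin{lemma}\label{lem:transfer}
Almost surely, the following holds for all large $N$ and all
$T\in[1,\sqrt{u_N}]$, where $B:=[u_N-T,u_N]^2$.
\begin{itemize}
\item[(a)] If $\min_BU>N^{-1/40}$, then $S>0$ on $[e^{-T}N,N]^2$.
\item[(b)] If $S$ has no zero in $[e^{-T}N,N]^2$, then $\min_BU\ge-N^{-1/40}$ or
$\max_BU\le N^{-1/40}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|U|>N^{-1/40}$ at a point of $B$, then $|W|>N^{0.97}$ at the corresponding
point. So (a) follows from \eqref{eq:coupling}.

For (b), fix an interval $J\subset[N^{0.99},N]$ and a set $I\subset[1,N]$ of
$\lfloor N^{0.9}\rfloor$ consecutive columns. Consider the event that $S$ has no
zero in $I\times J$, although $\min_{j\in J}|S(i,j)|\le N^{0.51}$ for every
$i\in I$. Put $r:=2\lceil N^{0.1}\rceil$. If $i$ is even, $j\in J$ and
$|S(i,j)|\le N^{0.51}$, then \eqref{eq:llt} gives
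\[
\P(S(i+r,j)=0\,|\,\cC_i)=P_{rj}(S(i,j))\ge cN^{-0.55}.
\]
There is room for $cN^{0.8}$ successive trials in $I$, so the event has
probability at most $\exp(-cN^{1/4})$. Almost surely, for large $N$, it therefore
fails for all choices of $I$ and $J$, and so does the transposed event. By
Hoeffding's inequality, we may also assume that the values of $S$ at neighbouring
points of $[1,N]^2$ differ by at most $N^{0.51}$.

Suppose now that $[e^{-T}N,N]^2$ contains no zero. By the above, among any
$\lfloor N^{0.9}\rfloor$ consecutive columns of this square there is one on which
$S$ has constant sign, and likewise for rows. Suppose that the conclusion of (b)
fails. Within $[0,N]^2$, the oscillation of $W$ over squares of side $2N^{0.9}$ is
a.s.\ at most $N^{0.95+o(1)}$. By \eqref{eq:coupling}, our square then contains
two subsquares of side $\lfloor N^{0.9}\rfloor$, with $S>0$ on the first and
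$S<0$ on the second. So it has a positive column and a negative row. These meet,
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Put $T_N:=\log(1/\ep_N)$. The function $\tau$ is $\frac12$-Lipschitz and tends to
infinity.

{\it Step 1: the integral converges.} Let $\tau_1(u):=\min(\tau(u),\sqrt u)$.
This function is $\frac12$-Lipschitz on $[1,\infty)$, and
$\int^\infty\tau_1p(\tau_1)\,du<\infty$ by \eqref{eq:area}. For large $u$, put
$\sigma(u):=\tau_1(u)-2/\tau_1(u)$. Let $E_u$ be the event that, on
$[u-\sigma(u),u]^2$, either $\min U\ge-e^{-u/40}$ or $\max U\le e^{-u/40}$. By
Lemma \ref{lem:p}(a) and \eqref{eq:cm},
\[
\P(E_u)\le Cp(\tau_1(u))+C\sqrt u\,e^{-u/40}.
\]
Hence $\int^\infty\tau_1(u)\one_{E_u}du<\infty$ a.s.

Suppose that $N$ is large and $[\ep_NN,N]^2$ contains no zero. Let
$T:=\tau_1(u_N)\le T_N$. For $u\in[u_N-1/T,u_N]$ we have $\sigma(u)\le T-1/T$, so
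$[u-\sigma(u),u]\subset[u_N-T,u_N]$. By Lemma \ref{lem:transfer}(b), $E_u$ occurs
for all these $u$, which contribute at least $\frac12$ to the last integral. This
can happen for only finitely many $N$.

{\it Step 2: the integral diverges; choice of a subsequence.} By Lemma
\ref{lem:p}(a), the function $F(T):=Tp(T)$ is eventually decreasing and
$\int_{T-1/T}^\infty F\le Cp(T)$. Deleting finitely many indices $N$ preserves
the divergence, so we assume that all $T_N$ are large.

Go through the indices in order of nondecreasing $T_N$. Keep $N$ if and only if
\begin{equation}\label{eq:sep}
|u_N-u_M|>2(T_N-T_M)+2/T_N\quad\text{for every previously kept }M .
\end{equation}
Given $u$, let $N$ attain the infimum defining $\tau(u)$. Take $M=N$ if $N$ was
kept, and otherwise take an earlier kept $M$ violating \eqref{eq:sep}. In both
cases $\tau(u)\ge T_M-1/T_M+|u-u_M|/2$. It follows that
$\int F(\tau(u))\,du\le C\sum_{M\text{ kept}}p(T_M)$, so this sum is infinite.

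By \eqref{eq:sep}, only $O(k^3)$ kept indices satisfy $T_M\in[k,k+1)$ and
$T_M>\sqrt{u_M}$. Their total contribution, summed over $k$, is finite by
\eqref{eq:area}. Thus the set $\cN$ of kept indices with $T_M\le\sqrt{u_M}$
satisfies $\sum_{M\in\cN}p(T_M)=\infty$.

{\it Step 3: second moment.} Let $B_M:=[u_M-T_M,u_M]^2$ and $A_M:=\cA(B_M)$. Fix
$M\in\cN$. For an index $N\in\cN$ kept after $M$, put $h:=|u_N-u_M|$.

If $h\le8T_M$, then $T_N\le5T_M$ by \eqref{eq:sep}. The corresponding points
$u_N$ are therefore at distance at least $2/(5T_M)$ from each other and from
$u_M$. Since $B_N\supset[u_N-T_M,u_N]^2$, Lemma \ref{lem:p}(b) gives
\[
\sum_{N:\,h\le8T_M}\P(A_M\cap A_N)\le
Cp(T_M)\sum_{1\le k\le CT_M^2}e^{-c\min(k,T_M)}\le C\,\P(A_M).
\]
If $h>8T_M$, then $T_N\le5h/8$, and the projections of $B_M$ and $B_N$ are at
distance at least $3T_N/5$. In this case \eqref{eq:nel} and \eqref{eq:area} give
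$\P(A_M\cap A_N)\le C\,\P(A_M)\P(A_N)$. By the Kochen--Stone form of the
Borel--Cantelli lemma, infinitely many $A_M$ occur with positive probability.

By \eqref{eq:sep}, the interval $[u,u+1]$ contains $O(\sqrt u)$ points $u_M$ with
$M\in\cN$. So \eqref{eq:cm} gives
$\sum_{M\in\cN}\P(|\min_{B_M}U|\le M^{-1/40})<\infty$. By Lemma
\ref{lem:transfer}(a), with positive probability $S>0$ on $[\ep_MM,M]^2$ for
infinitely many $M\in\cN$. Since $\ep_MM\to\infty$ along $\cN$, the zero-one law
shows that this probability is $1$.
\end{proof}

\section{Anti-diagonal zeros and local times}\label{sec:anti}

Write $\zeta_i:=\one_{\{S(i,N-i)=0\}}$. For $0\le a<i<N$,
\begin{equation}\label{eq:ad}
\E[\zeta_i|\cC_a]=P_{(i-a)(N-i)}(S(a,N-i))\le\big((i-a)(N-i)\big)^{-1/2}.
\end{equation}
The sum of the right-hand side over $a<i<N$ is bounded by a constant. In
particular, $\E D_N^2\le C$ by Lemma \ref{lem:kac}. We put
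$r_n:=\log n/\log\log n$.

\begin{proof}[Proof of Theorem \ref{thm:anti}(a)]
The first two steps prove the upper bound, and the third the lower bound. Fix
$\eta\in(0,\frac12)$.

{\it Step 1.} Let $n$ run through the powers of $2$, and put
$Q:=\exp((\log\log n)^2)$ and $m:=\lceil n/Q^2\rceil$. For $N\in[n,2n]$ and
$b\ge0$, let $I_b:=(bm,(b+1)m]\cap[1,N-n/Q]$. At most $3Q^2$ of these blocks are
nonempty. For $i\in I_b$, set $v_i:=(i-bm)(N-i)$, and define
\[
\Lambda_{N,b}:=\sum_{i\in I_b}\frac1{\sqrt{v_i}}\,
\chi\Big(\frac{S(bm,N-i)}{\sqrt{v_i}}\Big),\qquad
\Lambda_N:=\sum_b\Lambda_{N,b}.
\]
We claim that, almost surely, for large $n$,
\begin{equation}\label{eq:Lam}
\max_{n\le N\le2n}\Lambda_N\le C(\log\log n)^3 .
\end{equation}

The variable $\Lambda_{N,b}$ is $\cC_{bm}$-measurable and at most $CQ^{-1/2}$.
Since $\sum_{x\in\Z}v^{-1/2}\chi(x/\sqrt v)\le C$ for $v\ge1$, \eqref{eq:llt}
gives
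\[
\E\Big[\sum_{b>a}\Lambda_{N,b}\Big|\cC_{am}\Big]
\le C\sum_{b>a}\sum_{i\in I_b}\big((b-a)m(N-i)\big)^{-1/2}\le C,
\]
where we used $(b-a)m\ge(i-am)/2$. By Lemma \ref{lem:kac},
$\E e^{c\Lambda_N}\le C$. The Borel--Cantelli lemma now proves \eqref{eq:Lam}
with $N$ restricted to a grid of $O(Q^7)$ points. We choose the grid so that each
$N\in[n,2n]$ has a grid point $N'\in[N,N+n/Q^7]$.

It remains to compare $\Lambda_N$ with $\Lambda_{N'}$. The terms of $\Lambda_N$
with $i-bm<n/Q^5$ add up to at most $3Q^2\cdot2\sqrt{n/Q^5}\sqrt{Q/n}=6$. The
other terms have $\sqrt{v_i}\ge n/Q^3$, and $v_i$ at most doubles when $N$ is
replaced by $N'$. By Hoeffding's inequality, outside an event of probability
$Cn^2e^{-Q/4}$, we have $|S(bm,N'-i)-S(bm,N-i)|\le n/Q^3$ for all $N$, $b$ and
$i\in I_b$. Since $\chi(x)\le3\chi(y)$ when $|x-y|\le1$, we then have
$\Lambda_N\le C(1+\Lambda_{N'})$. This proves \eqref{eq:Lam}.

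{\it Step 2.} Let $Y_b:=\sum_{i\in I_b}\zeta_i$, $D'_N:=\sum_bY_b$ and
$t:=(\log n)^{1-\eta}$. By \eqref{eq:ad}, Lemma \ref{lem:kac} applies inside each
block with $\beta=CQ^{-1/2}$. By \eqref{eq:llt},
$\E[Y_b|\cC_{bm}]\le C\Lambda_{N,b}$. Hence
$\E[(1+t)^{Y_b}|\cC_{bm}]\le e^{Ct\Lambda_{N,b}}$, and iteration gives
$\E[(1+t)^{D'_N}e^{-Ct\Lambda_N}]\le1$. Therefore
\[
\P\big(D'_N\ge(1+2\eta)r_n,\ \Lambda_N\le C(\log\log n)^3\big)
\le n^{-(1+2\eta)(1-\eta)+o(1)} .
\]
By symmetry, $D_N-D_N'$ has the law of $\sum_{i<n/Q}\zeta_i$. The first bound of
Lemma \ref{lem:kac} gives
$\P(D_N-D'_N\ge\eta r_n)\le(CQ^{-1/2})^{\eta r_n}\le n^{-2}$ for large $n$. Since
$(1+2\eta)(1-\eta)>1$, both bounds are summable over $N\in[n,2n]$ and over $n$.
Together with \eqref{eq:Lam}, this yields $\limsup D_N/r_N\le1+3\eta$ a.s.

{\it Step 3.} Let $I$ be the set of even integers in $(n,2n]$, and $\cN$ the set
of multiples of $4$ in $[3n,4n]$. For $i\in I$, let $A_{i,N}$ be the event that
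$N$ is the largest element of $\cN$ with $S(i,N-i)=0$. By \eqref{eq:llt},
\[
\P(A_{i,N})\ge\P(S(i,N-i)=0)\Big(1-\sum_{1\le k\le n/4}(4kn)^{-1/2}\Big)\ge\frac cn .
\]
So $Z_N:=\sum_{i\in I}\one_{A_{i,N}}$ satisfies $Z_N\le D_N$ and $\E Z_N\ge c$.

Put $\xi_a:=\sum_{b\le n}X_{a,b}$. Let $\G$ be generated by the sums
$\xi_i+\xi_{i+1}$, $i\in I$, and by all the signs outside
$(I\cup(I+1))\times[1,n]$. Given $\G$, the variables $\xi_i$, $i\in I$, are
independent, and $S(i,j)-\xi_i$ is known for $i\in I$ and $j\ge n$. Thus, given
$\G$, the columns behave as independent balls, each of which falls in at most one
bin $N\in\cN$. The occupancy numbers in such a scheme are negatively associated
\cite{DR}. In particular, for every $r$, the events $\{Z_N\ge r\}$, $N\in\cN$,
are pairwise negatively correlated given $\G$.

The variables $\lambda_N:=\E[Z_N|\G]$ satisfy $\E\lambda_N\ge c$ and
$\E\lambda_N^2\le C$. By the Paley--Zygmund inequality,
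$\P(\lambda_N\ge c)\ge c$. So, with probability bounded below, at least $cn$
elements of $\cN$ have $\lambda_N\ge c$. With probability tending to $1$, we also
have $|\xi_i+\xi_{i+1}|\le n$ for all $i\in I$. In that case Stirling's formula
shows that the conditional (hypergeometric) law of $\xi_i$ has atoms of size at
most $Cn^{-1/2}$, so that $\P(A_{i,N}|\G)\le Cn^{-1/2}$.

Assume both events, and let $r:=\lfloor(1-\eta)r_n\rfloor$. If $\lambda_N\ge c$,
we can split $I$ into $r$ groups, each with $\sum_i\P(A_{i,N}|\G)\ge c/(2r)$.
Requiring one success in every group gives
\[
\P(Z_N\ge r\,|\,\G)\ge\big(1-e^{-c/(2r)}\big)^r=n^{-1+\eta+o(1)} .
\]
The number of $N\in\cN$ with $Z_N\ge r$ thus has conditional mean at least
$n^{\eta+o(1)}$, and conditional variance at most that mean. Hence
$\liminf_n\P(\max_{N\in\cN}Z_N\ge r)>0$. By the zero-one law, this event occurs
for infinitely many $n$ a.s. So $\limsup D_N/r_N\ge1-\eta$ a.s., and we let
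$\eta\to0$.
\end{proof}

For lines parallel to an axis, the continuity and strict positivity of the local
times are known; see \cite{KRS04}. For anti-diagonals, we will see that
positivity is already produced near the endpoints.

\begin{proof}[Proof of Theorem \ref{thm:anti}(b)]
By scaling, it is enough to consider $t\in[1,2]$. For each $t$, the process
$Y_t(s):=W(ts,t(1-s))/t$, $s\in[0,1]$, is a standard Brownian bridge, and
$\mathcal D_t=\lim_{\ep\downarrow0}(2\ep)^{-1}\int_0^1\one_{\{|Y_t(s)|\le\ep\}}ds$.

For $h\le\frac12$, let $\lambda_h(t,x)$ be the local time of
$Y^h_t(s):=h^{-1/2}Y_t(hs)$, $s\in[0,1]$. The law of $Y_t^h$ has density at most
$\sqrt2$ with respect to Wiener measure. The standard properties of Brownian
local time \cite[Ch.~VI]{RY} therefore give, for all $q\ge1$ and $a>0$,
\begin{equation}\label{eq:blt}
\|\lambda_h(t,x)-\lambda_h(t,x')\|_q\le C_q|x-x'|^{1/2},\qquad
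\P(\lambda_h(t,0)\le a)\le Ca,
\end{equation}
uniformly in $h$ and $t$. For $t\le t'$ we have
$\E(Y_t(s)-Y_{t'}(s))^2=2s(1-s)(1-t/t')$, so
$\|Y^h_t(s)-Y^h_{t'}(s)\|_q\le C_q|t-t'|^{1/2}$.

Let $k_r(y):=r^{-1}(1-|y|/r)^+$. By \eqref{eq:blt}, $\lambda_h(t,x)$ is within
$C_qr^{1/2}$ of $\int_0^1k_r(Y_t^h(s)-x)\,ds$ in $L^q$. Since $k_r$ is
$r^{-2}$-Lipschitz, the choice $r=|t-t'|^{1/5}$ gives
\[
\|\lambda_h(t,x)-\lambda_h(t',x)\|_q\le C_q\big(r^{1/2}+r^{-2}|t-t'|^{1/2}\big)
\le C_q|t-t'|^{1/10}.
\]
By Kolmogorov's criterion, $\lambda_h$ has a jointly continuous version, and the
moments of its local modulus of continuity are bounded uniformly in $h$. By
continuity, the occupation formula holds for all $t$ simultaneously. Taking
$h=\frac12$, and treating $s\in[\frac12,1]$ symmetrically, we see that
$\mathcal D_t$ exists for all $t$ and is continuous.

By \eqref{eq:blt} and the uniform modulus of continuity, there is $\rho>0$ with
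the following property. For every closed interval $I\subset[1,2]$ of length at
most $\rho$ and every $h\le\frac12$, the event
$E_h:=\{\min_{t\in I}\lambda_h(t,0)>0\}$ has probability at least $\frac12$. Now
$\sqrt h\,\lambda_h(t,0)$ is the local time at $0$ of $Y_t$ on $[0,h]$. So the
events $E_{2^{-k}}$ decrease with $k$, and their intersection has probability at
least $\frac12$. Since $E_h$ depends only on $W$ restricted to
$[0,2h]\times[0,2]$, this intersection is a tail event for the independent white
noises on the strips $(2^{-k-1},2^{-k}]\times[0,2]$. It therefore has probability
$1$, and $\mathcal D>0$ on $I$ a.s. Finitely many such intervals cover $[1,2]$.
\end{proof}

\section{Squares of zeros and twin zeros}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(a) Call the block $[i,i+2]\times[j,j+2]$, where $i,j\ge1$, \emph{null} if all
its even points are zeros. Condition on the four signs in
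$(i,i+2]\times(j,j+2]$. The values of $S$ on the block are then given by five
independent variables: $S(i,j)$, two column sums of $j$ signs, and two row sums
of $i$ signs. A null block contains a full row and a full column of zeros. The
row determines the two column sums, the column determines the two row sums, and
then $S(i,j)$ is determined as well. By \eqref{eq:llt}, the block is null with
probability at most $(ij)^{-1/2}j^{-1}i^{-1}=(ij)^{-3/2}$.

This is summable, so a.s.\ there are finitely many null blocks. A square with
$k\times k$ lattice points whose even points are all zeros contains at least
$(k-3)^2$ null blocks when $k\ge3$. The largest size is therefore bounded, and it
is nondecreasing in $N$. Finally, if $X_{a,b}=(-1)^{a+b}$ on $[1,k]^2$, then all
even points of $[1,k]^2$ are zeros. This has positive probability for every $k$.

(b) Fix $\ep$, choose $\alpha\in(1,2)$ with $\alpha<1/\ep$, and let
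$J:=(n,\alpha n]$. For even $i\in J$, the number of zeros in $\{i\}\times J$ has
mean at least $c$ by \eqref{eq:llt}, and second moment at most $C$ by
\eqref{eq:col}. So it is positive with probability at least $c$.

Let $\omega_i$ be the indicator of the event that such a zero exists and that the
lowest one, $(i,j)$, satisfies $S(i+2,j)=0$. This variable is
$\cC_{i+2}$-measurable. Since $P_{2j}(0)$ is of order $n^{-1/2}$, we have
$\E\omega_i\ge cn^{-1/2}$ and $\E[\omega_i|\cC_i]\le Cn^{-1/2}$. It follows that
$\E\sum_i\omega_i\ge c\sqrt n$ and $\E(\sum_i\omega_i)^2\le Cn$. The
Paley--Zygmund inequality gives $\P(\sum_i\omega_i\ge c\sqrt n)\ge c$. By the
zero-one law, this event occurs for infinitely many $n$ a.s. To finish, note that
$d(\ep,2n)\ge\sum_i\omega_i$, and that $d(\ep,N)$ is monotone in each of its two
arguments.
\end{proof}

\end{document}
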